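\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\Pge}{\Phi_{\ge-1}}
\newcommand{\cm}{\parallel}

\begin{document}
\title[A greedy proof of Reading's bijections]
{A greedy proof of Reading's bijections for Coxeter-sortable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, classification-free proof that the Coxeter-sortable
elements of a finite Coxeter group are in bijection with noncrossing
partitions and with clusters.  A single greedy rule inverts both of
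Reading's maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A finite Coxeter group $W$ has as many clusters as noncrossing partitions.
Reading~\cite{R} explained this by introducing the $c$-sortable elements,
for a Coxeter element $c$, and two maps $\nc_c$ and $\cl_c$ defined on them.
His main result \cite[Theorems~6.1 and~8.1]{R} is that $\nc_c$ is a bijection
onto noncrossing partitions, carrying the number of descents to the rank, and
that $\cl_c$ is a bijection onto clusters, matching full support with
positivity.  We prove these statements, for every finite $W$ and every $c$,
as Theorems~\ref{nc} and~\ref{cl}.  Only textbook facts about reflection
groups are assumed.

The original proof passes through a characterization of sortable elements by
rank-two parabolic subgroups, and relies on five statements checked type by
type, partly by computer.  Reading and Speyer~\cite{RS} proved those five
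statements uniformly.  Bijectivity is then obtained from the inductions
of~\cite{R}, on rank, length, absolute length and the number of conjugations
of $c$ needed to reach a favorable position.  The treatments by subword
complexes~\cite{PS,STW} also use this recurrence on Coxeter elements.  For
crystallographic groups there is a different approach through quiver
representations, due to Ingalls and Thomas~\cite{IT}.

Here we write down the inverse maps instead.  Given a set $A$ of positive
roots, read the word $ccc\cdots$ and accept each letter that creates a new
inversion outside $A$, except that a letter refused once is refused forever.
The result is $c$-sortable.  To invert $\nc_c$ at $x$, let $A$ consist of the
positive roots in the image of $cx^{-1}-1$.  To invert $\cl_c$ at $C$, let
$A$ consist of the positive roots violating one of the linear inequalities
attached to the members of $C$.  The rule terminates and produces a reduced
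word whatever $A$ is, so the two delicate points of a recursive construction
of the inverses do not arise.  One argument for each map then gives both
injectivity and surjectivity.  We need no canonical generators, lattice
theory, subword complexes or sorting word for the longest element.  The
rank-two characterization is likewise not needed, and we do not reprove it.

Several ingredients are borrowed, although all are proved below.  The Euler
form, its signs along a sorting word, and the relation between skips and
cover reflections come from \cite[Sections~3 and~5]{RS}.  The factorization
of $c$ by skips appears in~\cite{STW}; see also~\cite{PS}.
Equation~\eqref{dual} is a version of the duality between clusters and skips
in~\cite{frameworks}.  When $A$ is the complement of an inversion set, the
greedy rule is Reading's projection $\pi_\downarrow^c$ \cite{camb}, and our
two choices of $A$ are suggested by the orthogonality relations for torsion
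classes in~\cite{IT}.  What is new, to our knowledge, is the use of this rule
to prove the two bijections directly (Lemmas~\ref{nc fit} and~\ref{cl fit}).
Other descriptions of $\nc_c$ or its inverse can be found in
\cite[Section~8]{RS}, in~\cite{BGST} and, for the classical and dihedral
types, in~\cite{Gobet}.

\section{Coxeter groups}
We begin with notation; see \cite[Chapter~1]{H} for background.  Let $W$ be a
finite Coxeter group with simple generators $S$, reflections $T$, length
function $l$ and rank $n=|S|$.  It acts on a Euclidean space $V$ with a basis
of simple roots $\alpha_s$, root system $\Phi$ and positive roots $\Phi^+$.
We scale every root $\beta$ so that $(\beta,\beta)=2$.  The corresponding
reflection is then $t_\beta(v)=v-(v,\beta)\beta$.  Distinct simple roots have
nonpositive inner product.

Write $[v]_s$ for the coefficient of $\alpha_s$ in $v$.  The generator $s$
changes only this coordinate, and it permutes $\Phi^+-\set{\alpha_s}$.  For
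$J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let $V_J$ be the
span of $\set{\alpha_s:s\in J}$, and let $\Phi_J^+=\Phi^+\cap V_J$.

We regard inversions as roots, setting
$I(w)=\set{\gamma\in\Phi^+:w^{-1}\gamma<0}$.  For a reduced word
$a_1\cdots a_k$ of $w$, the roots $a_1\cdots a_{i-1}\alpha_{a_i}$ list $I(w)$
without repetition.  The set of letters in the word depends only on $w$ and
is called its \emph{support}.  A \emph{descent} of $w$ is a generator $s$
with $l(ws)<l(w)$, or equivalently $w\alpha_s<0$.  The \emph{cover
reflections} of $w$ are the elements $wsw^{-1}$ with $s$ a descent.

Fix an ordering $s_1,\ldots,s_n$ of $S$.  We write $c$ both for the word
$s_1\cdots s_n$ and for its product, a \emph{Coxeter element}.  Note that
\emph{$c$ fixes no nonzero vector}.  Indeed, its factors change different
coordinates, so $cv=v$ forces each of $s_n,\ldots,s_1$ in turn to fix $v$.

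\section{Coxeter-sortable elements}
This section encodes a sortable element as a sequence of binary decisions.
The \emph{$c$-sorting word} of $w$ is the reduced word for $w$ that occupies
the lexicographically earliest positions in $c^\infty=c|c|c|\cdots$.  Call a
subword of $c^\infty$ \emph{nested} if, whenever it omits an occurrence of a
letter, it omits all later occurrences of that letter.  The element $w$ is
\emph{$c$-sortable} if its $c$-sorting word is nested.

Every nested reduced subword is the $c$-sorting word of its product $w$.
Otherwise, after a common prefix $u$, the sorting word would use an
occurrence of a letter $s$ that the nested word omits.  Then $u^{-1}w$ would
have one reduced word containing $s$ and another avoiding $s$.

We build these subwords from left to right.  A \emph{stage} is a pair
$(u,d)$, where $u$ is the product so far and the word $d$ lists the letters
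not yet omitted, in the order of their next appearance.  We always write $J$
for the set of letters of $d$.  If $d=sd'$, then $s$ is the \emph{current
letter}, $\beta=u\alpha_s$ is the \emph{current root}, and there are two
moves:
\[
\begin{array}{lll}
\text{\emph{take}:}&(u,sd')\longmapsto(us,d's),&\text{allowed only if }\beta>0;\\[2pt]
\text{\emph{skip}:}&(u,sd')\longmapsto(u,d'),&\text{always allowed.}
\end{array}
\]
A \emph{run} is a sequence of moves from $(1,c)$ to a stage
$(w,\varnothing)$.  Runs correspond bijectively to nested reduced subwords,
and hence to $c$-sortable elements $w$.  The current roots at the takes,
which we call the roots \emph{taken}, are the inversions of $w$.  Each
$s\in S$ is skipped exactly once, and the current root at that moment is the
\emph{skip root} $\beta_s$.

Say that a $c$-sortable element $w$ \emph{fits} a set $A\subseteq\Phi^+$ if
$A$ contains every positive skip root of $w$ and no inversion of $w$.

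\begin{lemma}\label{greedy}
For each $A\subseteq\Phi^+$, exactly one $c$-sortable element fits $A$.
\end{lemma}
\begin{proof}
Fitting $A$ prescribes every move: take if and only if the current root lies
in $\Phi^+-A$.  This rule stops after $n$ skips and at most $|\Phi^+|$ takes.
\end{proof}

\begin{example}\label{ex}
In type $A_3$, let $c=s_1s_2s_3$ and abbreviate $\alpha_1+\alpha_2$ to
$\alpha_{12}$, and so on.  The element fitting $A=\set{\alpha_2}$ is
$w=s_1s_2s_3|s_2$, with the following run.
\[
\begin{array}{l|ccccccc}
\text{letter}&s_1&s_2&s_3&s_1&s_2&s_3&s_2\\
\text{root}&\alpha_1&\alpha_{12}&\alpha_{123}&\alpha_2&\alpha_3&-\alpha_{12}&-\alpha_3\\
\text{move}&\text{take}&\text{take}&\text{take}&\text{skip}&\text{take}&\text{skip}&\text{skip}
\end{array}
\]
\end{example}

The roots \emph{pending} at a stage $(u,d)$ are those in
$\Phi^+\cap u\Phi_J^+$.  All positive roots are pending at the start of a
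run, and none at the end.  The pending set only shrinks: a take removes just
the root taken, and a skip of $s$ removes the pending roots $\gamma$ with
$[u^{-1}\gamma]_s>0$.  In particular, a positive current root is pending at
its own stage and at all earlier stages.

\section{The Euler form}
This section proves the facts about runs on which both bijections rest.  They
are adapted from~\cite{RS}.  For a word $d$ with distinct letters forming a
set $J$, define a bilinear form on $V_J$ by
\[
E_d(\alpha_r,\alpha_s)=
\begin{cases}
0&\text{if $r$ precedes $s$ in $d$,}\\
1&\text{if }r=s,\\
(\alpha_r,\alpha_s)&\text{if $r$ follows $s$ in $d$.}
\end{cases}
\]
Then $E_d(v,v')+E_d(v',v)=(v,v')$.  Exchanging adjacent commuting letters
does not affect $E_d$, so the \emph{Euler form} $E=E_c$ depends only on the
element $c$.

\begin{lemma}\label{rotate}
If $d=sd'$ and $v,v'\in V_J$, then
\[E_d(\alpha_s,v)=[v]_s,\qquad E_d(v,\alpha_s)=-[sv]_s,\qquad
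E_d(sv,sv')=E_{d's}(v,v').\]
\end{lemma}
\begin{proof}
The first identity is the definition, and the second follows because
$[sv]_s=[v]_s-(v,\alpha_s)$.  Both sides of the third equal $[v]_s$ when
$v'=\alpha_s$.  They have the same symmetrization, so they also agree when
$v=\alpha_s$.  Finally, let $v,v'\in V_{J-\set{s}}$, and put $a=(v,\alpha_s)$
and $a'=(v',\alpha_s)$.  Then
\[E_d(v-a\alpha_s,v'-a'\alpha_s)=E_d(v,v')-a'a+aa'=E_{d's}(v,v').\qedhere\]
\end{proof}

The equality $E(uv,uv')=E_d(v,v')$, for $v,v'\in V_J$, holds at the start of
a run.  It persists under a skip by restriction, and under a take by
Lemma~\ref{rotate}.  So at any stage $(u,d)$ with current letter $s$ and
current root $\beta$,
\begin{equation}\label{coord}
E(\beta,uv)=[v]_s\quad\text{and}\quad E(uv,\beta)=-[sv]_s
\qquad\text{for all }v\in V_J.
\end{equation}
Since $s$ permutes $\Phi_J^+-\set{\alpha_s}$, every pending root $\gamma$
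satisfies
\begin{equation}\label{sign}
E(\beta,\gamma)\ge0,\qquad\text{and}\qquad
E(\gamma,\beta)\le0\ \text{ unless }\gamma=\beta.
\end{equation}
If $s$ is skipped at this stage, then all later current roots lie in
$uV_{J-\set{s}}$.  Hence
\begin{equation}\label{tri}
E(\beta_s,\beta_r)=0\qquad\text{if $s$ is skipped before $r$.}
\end{equation}

\begin{lemma}\label{descent}
Let $w$ be $c$-sortable.  The skip root $\beta_s$ is negative if and only if
$s$ is a descent of $w$.  In that case $\beta_s=w\alpha_s$, and $\beta_s$ is
orthogonal to every positive root that is current after $s$ is skipped.
\end{lemma}
\begin{proof}
Follow the vector $u\alpha_s$ from the skip of $s$, where it equals
$\beta_s$, to the end of the run, where it equals $w\alpha_s$.  A take with
letter $r\ne s$ and root $\gamma$ replaces it by
\[ur\alpha_s=t_\gamma(u\alpha_s)=u\alpha_s-(\alpha_s,\alpha_r)\gamma.\]
This adds a nonnegative multiple of a positive root, so $\beta_s>0$ implies
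$w\alpha_s>0$.

If $\beta_s<0$, then $-\beta_s\in I(u)$ when $s$ is skipped, so $-\beta_s$
was taken earlier.  Let $\gamma$ be a positive root that is current after the
skip.  It differs from $\pm\beta_s$, and it is pending both when $-\beta_s$
is taken and when $s$ is skipped.  Applying \eqref{sign} at these two stages
gives $E(\beta_s,\gamma)=E(\gamma,\beta_s)=0$, so $(\beta_s,\gamma)=0$.  Thus
the later takes fix $\beta_s$, and $w\alpha_s=\beta_s<0$.
\end{proof}

\section{Noncrossing partitions}
We now collect some linear algebra, which is due in substance to
Carter~\cite{Carter} and to Brady and Watt~\cite{BW}.  The \emph{absolute
length} $l_T(g)$ is the least number of reflections with product $g$, and a
factorization attaining it is a \emph{reduced $T$-word}.  Write $x\le_Tg$ if
$l_T(x)+l_T(x^{-1}g)=l_T(g)$.  A \emph{noncrossing partition} is an element
$x\le_Tc$, and its \emph{rank} is $l_T(x)$.  Since $x^{-1}c$ and $cx^{-1}$
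are conjugate, $x\le_Tc$ if and only if $cx^{-1}\le_Tc$.  Let $M(g)$ be the
image of $g-1$, which is the orthogonal complement of the fixed space
$\Fix(g)$.

\begin{lemma}\label{carter}
The roots of any reduced $T$-word for $g$ form a basis of $M(g)$.  If $\beta$
is a root in $M(g)$, then $t_\beta\le_Tg$.
\end{lemma}
\begin{proof}
The span of the roots of any $T$-word for $g$ contains $M(g)$, so
$\dim M(g)\le l_T(g)$.  Suppose $\beta=v-gv$ is a root.  From $(gv,gv)=(v,v)$
we get $(v,\beta)=1$, so $t_\beta v=gv$.  Thus $t_\beta g$ fixes $v$ as well
as $\Fix(g)$, and $\dim M(t_\beta g)<\dim M(g)$.  Such a root exists whenever
$g\ne1$, because $g$ is a product of reflections that fix $\Fix(g)$ pointwise
\cite[Theorem~1.12]{H}.  By induction $l_T(g)=\dim M(g)$, and both assertions
follow.
\end{proof}

In particular $l_T(c)=n$, and $y\le_Tg$ implies $M(y)\subseteq M(g)$.

\begin{lemma}\label{prefix}
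Let $t_{\gamma_1}\cdots t_{\gamma_k}$ be a reduced $T$-word for $g$, and let
$y\le_Tg$.  Suppose that $M(y)$ contains $\gamma_1,\ldots,\gamma_m$ but
contains no root in the span of $\gamma_{m+1},\ldots,\gamma_k$.  Then
$y=t_{\gamma_1}\cdots t_{\gamma_m}$.
\end{lemma}
\begin{proof}
If $m=0$, then $M(y)\subseteq M(g)$ contains no root, so $y=1$.  Otherwise
put $t=t_{\gamma_1}$.  Then $t\le_Ty\le_Tg$, whence $ty\le_Ttg$.  So $M(ty)$
is a hyperplane of $M(y)$ contained in $M(y)\cap M(tg)$.  This intersection
omits $\gamma_1$, and therefore equals $M(ty)$.  Hence $M(ty)$ contains
$\gamma_2,\ldots,\gamma_m$, and induction on $m$ applies to $ty\le_Ttg$.
\end{proof}

\section{Sortable elements and noncrossing partitions}
We come to the first bijection.  For $c$-sortable $w$, Reading defines
$\nc_c(w)$ as the product of the cover reflections of $w$, in the order in
which they arise as inversions along the $c$-sorting word.  In our terms,
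this is the order in which their positive roots are taken.

\begin{theorem}\label{nc}
The map $\nc_c$ is a bijection from $c$-sortable elements to noncrossing
partitions, and the rank of $\nc_c(w)$ is the number of descents of $w$.  The
inverse sends $x$ to the $c$-sortable element that fits
$\Phi^+\cap M(cx^{-1})$.
\end{theorem}

\begin{example}
In Example~\ref{ex}, $x=\nc_c(w)=t_{\alpha_{12}}t_{\alpha_3}=s_2s_1s_2s_3$.
Thus $cx^{-1}=s_2$, and $\Phi^+\cap M(cx^{-1})$ is the set $\set{\alpha_2}$
with which we began.
\end{example}

The proof takes two lemmas.  Let $x_w$ be the product of the reflections in
the negative skip roots of $w$, and $y_w$ the product of the reflections in
the positive skip roots, both in the order of skipping.

\begin{lemma}\label{factor}
If $w$ is $c$-sortable, then $c=y_wx_w$ and $x_w=\nc_c(w)$.
\end{lemma}
\begin{proof}
During the run, the group element $udu^{-1}$ passes from $c$ to $1$.  A take
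leaves it unchanged, and the skip of $s$ multiplies it on the left by
$t_{\beta_s}$.  So $c$ is the product of all the $t_{\beta_s}$ in the order
of skipping.  By Lemma~\ref{descent}, each factor with a negative root
commutes with all later factors with positive roots.  Hence $c=y_wx_w$.

By the same lemma, the factors of $x_w$ are the cover reflections of $w$.  It
remains to see that two of them commute if $x_w$ and $\nc_c(w)$ order them
differently.  So let $r$ and $s$ be descents, with $s$ skipped before $r$ but
$-\beta_r$ taken before $-\beta_s$.  By \eqref{tri} and \eqref{sign},
$(\beta_r,\beta_s)=E(-\beta_r,-\beta_s)\ge0$.  But also
$(\beta_r,\beta_s)=(w\alpha_r,w\alpha_s)\le0$, so the two roots are
orthogonal.
\end{proof}

The $T$-word $y_wx_w$ for $c$ has $n$ letters, so it is reduced.  In
particular, the positive skip roots span $M(y_w)$.

\begin{lemma}\label{nc fit}
Let $w$ be $c$-sortable and let $y\le_Tc$.  Then $w$ fits $\Phi^+\cap M(y)$
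if and only if $y=y_w$.
\end{lemma}
\begin{proof}
Suppose $w$ fits $\Phi^+\cap M(y)$, and let $D$ be its set of descents.  The
negative skip roots span $wV_D$.  Since $w$ sends $\Phi_D^+$ to negative
roots, every positive root in $wV_D$ is an inversion of $w$.  Thus $M(y)$
contains the positive skip roots, and contains no root in the span of the
negative ones.  Lemma~\ref{prefix} gives $y=y_w$.

For the converse, we must show that no inversion $\gamma$ of $w$ lies in
$M(y_w)$.  Say $\gamma$ is taken at the stage $(u,d)$, with letter $s$.  Then
$w=uz$, where lengths add and $z\in W_J$ has a reduced word beginning with
$s$.  Since $z^{-1}\alpha_s<0$, the vector $-\alpha_s$ is a nonnegative
combination of the roots $z\alpha_r$ with $r\in J$.  Choose $r\in J$ with
$[z\alpha_r]_s<0$.  Then $r$ is a descent of $z$, and hence of $w$.  By
Lemma~\ref{descent} and \eqref{coord},
\[E(\gamma,\beta_r)=E(\gamma,uz\alpha_r)=[z\alpha_r]_s\neq0.\]
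On the other hand, $E(\beta_q,\beta_r)=0$ for every positive skip root
$\beta_q$.  If $q$ is skipped before $r$, this is \eqref{tri}.  If it is
skipped after $r$, then both $E(\beta_r,\beta_q)$ and $(\beta_r,\beta_q)$
vanish, by \eqref{tri} and Lemma~\ref{descent}.  So $\gamma$ is not in the
span of the positive skip roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nc}]
By Lemmas~\ref{factor} and~\ref{descent}, $\nc_c(w)=x_w$ is a suffix of a
reduced $T$-word for $c$, with one letter for each descent of $w$.  It is
therefore a noncrossing partition of the stated rank.  Given $x\le_Tc$, we
have $\nc_c(w)=x$ if and only if $y_w=cx^{-1}$.  By Lemma~\ref{nc fit}, this
holds if and only if $w$ fits $\Phi^+\cap M(cx^{-1})$.  By
Lemma~\ref{greedy}, exactly one $w$ does so.
\end{proof}

\section{Clusters}
This section recalls the definition of clusters \cite{FZ,MRZ,R} and expresses
it through the Euler form.  Let $\Pge=\Phi^+\cup\set{-\alpha_s:s\in S}$.
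(In~\cite{R}, a positive root is named by its reflection and $-\alpha_s$ is
written $-s$.)  For $s\in S$, let $\sigma_s$ be the involution of $\Pge$ that
fixes $-\alpha_r$ for $r\ne s$ and acts as $s$ on all other elements.
\emph{Compatibility} is the family of symmetric relations $\cm_c$ on $\Pge$,
one for each Coxeter element $c$, characterized by two conditions:
\begin{enumerate}
\item[(i)] for any $s\in S$, $-\alpha_s\cm_c\delta$ if and only if
$[\delta]_s=0$;
\item[(ii)] if $c$ has a reduced word beginning with $s$, then
$\delta\cm_c\delta'$ if and only if
$\sigma_s\delta\cm_{scs}\sigma_s\delta'$.
\end{enumerate}
A set is \emph{$c$-compatible} if any two distinct members are related by
$\cm_c$.  The maximal such sets are the \emph{$c$-clusters}, and those
contained in $\Phi^+$ are called \emph{positive}.

Attach a linear functional to each $\delta\in\Pge$ by
\[f_{-\alpha_s}(v)=[v]_s,\qquad\qquad
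f_\delta(v)=-E_c(v,\delta)\quad\text{for }\delta\in\Phi^+.\]
Say that $\delta$ \emph{forbids} $\gamma$ if $\gamma$ is a positive root and
$f_\delta(\gamma)>0$.  No root forbids itself, because
$E_c(\gamma,\gamma)=1$.  The next proposition is a numerical form of the
description of compatibility by vanishing of extensions in~\cite{MRZ}.  For
other descriptions valid in all finite types, see \cite{BJV,CLS}.

\begin{proposition}\label{compat}
Exactly one family of symmetric relations satisfies \textup{(i)} and
\textup{(ii)}.  In it, $\delta\cm_c\delta'$ if and only if
$\delta\ne\delta'$ and neither forbids the other.
\end{proposition}
\begin{proof}
Apply $\sigma_{s_1},\ldots,\sigma_{s_n},\sigma_{s_1},\ldots$ successively to
a pair $\delta,\delta'$, conjugating $c$ as in (ii).  If $\delta$ stayed
positive forever, the sum of its $c$-orbit would be a nonzero vector fixed by
$c$.  So we reach a pair that is decided by (i).  This proves uniqueness.

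The stated relations clearly satisfy (i), and we check (ii).  If one of the
two roots is $-\alpha_r$ with $r\neq s$, then (ii) follows from (i), since
$\sigma_s$ preserves $\alpha_r$-coordinates.  If both lie in
$\set{\pm\alpha_s}$, both sides of (ii) are false.  If both lie in
$\Phi^+-\set{\alpha_s}$, use the identity $E_{scs}(sv,sv')=E_c(v,v')$ of
Lemma~\ref{rotate}.  The remaining pairs consist of $\pm\alpha_s$ and some
$\gamma\in\Phi^+-\set{\alpha_s}$.  Here Lemma~\ref{rotate} gives
\begin{align*}
E_c(\alpha_s,\gamma)&=-E_{scs}(\alpha_s,s\gamma)=[\gamma]_s\ge0,\\
E_{scs}(s\gamma,\alpha_s)&=-E_c(\gamma,\alpha_s)=[s\gamma]_s\ge0.
\end{align*}
So $\alpha_s\cm_c\gamma$ and $-\alpha_s\cm_{scs}s\gamma$ both mean
$[s\gamma]_s=0$, while $-\alpha_s\cm_c\gamma$ and $\alpha_s\cm_{scs}s\gamma$
both mean $[\gamma]_s=0$.
\end{proof}

\section{Sortable elements and clusters}
We turn to the second bijection.  At any stage of a run, the \emph{latest
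root} $\delta_r$ of a letter $r\in S$ is the root of the most recent take of
$r$, or $-\alpha_r$ if $r$ has not yet been taken.  Reading's set $\cl_c(w)$
consists of the $n$ latest roots at the end of the run of $w$.  For
$C\subseteq\Pge$, let $A(C)$ be the set of roots forbidden by at least one
member of $C$.

\begin{theorem}\label{cl}
The map $\cl_c$ is a bijection from $c$-sortable elements to $c$-clusters,
and $\cl_c(w)$ is positive if and only if $w$ has support $S$.  The inverse
sends $C$ to the $c$-sortable element that fits $A(C)$.
\end{theorem}

\begin{example}
In Example~\ref{ex}, $C=\cl_c(w)=\set{\alpha_1,\alpha_3,\alpha_{123}}$.  In
coordinates, the three functionals are $v_2-v_1$, $-v_3$ and $-v_1$.  So
$A(C)=\set{\alpha_2,\alpha_{23}}$, and $w$ fits this set.
\end{example}

The functionals of the latest roots serve as coordinates.  Namely, at every
stage $(u,d)$,
\begin{equation}\label{dual}
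f_{\delta_r}(uv)=[v]_r\qquad\text{for all }r\in S\text{ and }v\in V_J.
\end{equation}
This holds at the start, and a skip preserves it.  A take of $s$ preserves it
for $r\ne s$, because $[sv]_r=[v]_r$.  For $r=s$, the new latest root is the
root $\beta$ just taken, and $f_\beta(usv)=-E(usv,\beta)=[v]_s$ by
\eqref{coord}.  From \eqref{sign} and the case $v=\alpha_s$ of \eqref{dual},
we obtain:
\begin{enumerate}
\item[$(*)$] \emph{If the current letter is $s$ and the current root $\beta$
is positive, then $\delta_s$ forbids $\beta$, and no other latest or pending
root does.}
\end{enumerate}

\begin{lemma}\label{cl compat}
If $w$ is $c$-sortable, then $w$ fits $A(\cl_c(w))$, and $\cl_c(w)$ is
$c$-compatible.
\end{lemma}
\begin{proof}
At every stage, each member of $\cl_c(w)$ is pending or latest.  So by $(*)$,
a positive current root with letter $s$ lies in $A(\cl_c(w))$ exactly when
the present $\delta_s$ belongs to $\cl_c(w)$.  That happens exactly when the
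move is a skip.  Thus $w$ fits $A(\cl_c(w))$.  The positive members of
$\cl_c(w)$ are inversions of $w$, so no member forbids another.
\end{proof}

\begin{lemma}\label{cl fit}
If $C$ is $c$-compatible and $w$ fits $A(C)$, then $C\subseteq\cl_c(w)$.
\end{lemma}
\begin{proof}
We show that at every stage of the run of $w$, each member of $C$ is pending
or latest.  This is true at the start.  At the end nothing is pending, so it
gives the lemma.  Assume it at a stage $(u,d)$ with current letter $s$ and
current root $\beta$.

Suppose the move is a take.  Then $\beta$ passes from pending to latest, and
the only root that drops out is the old $\delta_s$.  This root forbids
$\beta$, and $\beta\notin A(C)$, so $\delta_s\notin C$.

Suppose the move is a skip.  The roots that drop out are the pending roots
$\gamma=uv$ with $[v]_s>0$.  Assume that such a $\gamma$ lies in $C$.  If
$\beta<0$, then $-\beta$ is an inversion of $w$.  But
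$f_\gamma(-\beta)=E(\beta,\gamma)=[v]_s>0$ by \eqref{coord}, so
$-\beta\in A(C)$, although $w$ fits $A(C)$.  If $\beta>0$, then some member
of $C$ forbids $\beta$, and by $(*)$ that member is $\delta_s$.  But
$f_{\delta_s}(\gamma)=[v]_s>0$ by \eqref{dual}, so $\delta_s$ forbids
$\gamma$, although $C$ is $c$-compatible.  Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cl}]
The sets $\cl_c(w)$ all have $n$ elements, and they are $c$-compatible by
Lemma~\ref{cl compat}.  Every $c$-compatible set is contained in one of them,
by Lemmas~\ref{greedy} and~\ref{cl fit}.  Hence they are precisely the
$c$-clusters.  If $\cl_c(w)=C$, then $w$ fits $A(C)$, and this determines $w$
by Lemma~\ref{greedy}.  Finally, $-\alpha_s\in\cl_c(w)$ if and only if $s$ is
never taken, that is, $s$ is not in the support of $w$.
\end{proof}

\section{Enumeration}
The enumerative results of \cite[Section~9]{R} now follow.
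Theorems~\ref{nc} and~\ref{cl} show that $c$-sortable elements, noncrossing
partitions and $c$-clusters are equinumerous.  The $c$-sortable elements with
$k$ descents are counted by the $k$th $W$-Narayana number, which is the
number of noncrossing partitions of rank $k$.  Those with full support are
counted by the positive $W$-Catalan number, which is the number of positive
clusters.

For irreducible $W$ with Coxeter number $h$ and exponents $e_1,\ldots,e_n$,
the number of noncrossing partitions is known to be the $W$-Catalan number
\[\prod_{i=1}^n\frac{e_i+h+1}{e_i+1}\]
(see~\cite{Bessis}), so this product counts all three families.  As
in~\cite{R}, the formula is quoted and plays no part in the proofs of the
bijections.

\end{document}
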